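\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\wt}{\mathsf{wt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Visit}{\mathsf{Visit}}
\newcommand{\Query}{\mathsf{Query}}
\newcommand{\Credit}{\mathsf{Credit}}
\newcommand{\vin}[1]{#1^{\mathrm{in}}}
\newcommand{\vout}[1]{#1^{\mathrm{out}}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Simpler Proofs for Quantitative Verification in Constant Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Ibsen-Jensen and Pavlogiannis showed that three quantitative properties can be
evaluated in near-linear time and linear space on graphs with $n$ nodes and constant treewidth.
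The mean-payoff value can be $\epsilon$-approximated in $O(n\cdot\log(n/\epsilon))$ time,
a ratio value $\frac{a}{b}$ can be computed in $O(n\cdot\log|a\cdot b|)$ time,
and all minimum initial credits can be computed in $O(n\cdot\log n)$ time.
We give a simpler proof of these results.
First, we compute the minimum initial credits by a depth-first search that asks at most $3n$
ordinary shortest-path queries, in a graph that never contains a negative cycle.
Second, we derive the other two results from one inequality, which treats graphs with and
without negative cycles alike. It also lowers the approximation time to
$O(n\cdot(\log\log n+\log(1/\epsilon)))$.
Apart from textbook algorithms, we assume only the construction of balanced tree-decompositions.
\end{abstract}

\section{Introduction}

\noindent{\bf Quantitative properties.}
A system that gains and spends a resource can be modeled by a weighted directed graph,
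whose infinite paths are the runs of the system.
The \emph{mean-payoff} of a run is its average weight per step, and its \emph{ratio} is its
average weight per unit of a second, positive weight.
Its \emph{minimum initial credit} is the smallest initial stock with which the resource never
runs out~\cite{Bouyer08}.
In each case, the algorithmic task is to find the best value attainable from each node.

\head{Treewidth of graphs.}
Control-flow graphs of structured programs have constant treewidth~\cite{Thorup98}, which makes
this class of graphs a natural setting for the three tasks.
The main result of Chatterjee, Ibsen-Jensen and Pavlogiannis~\cite{CIP15} (see also the journal
version~\cite{CIP21}) is that all three take near-linear time on this class.
Table~\ref{tab:results} lists their bounds. All comparisons below refer to the arXiv version
of~\cite{CIP15}.

\begin{table}
\centering\small
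\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Treewidth & Time in~\cite{CIP15} & Time proved here\\
\hline\hline
Ratio value $\frac ab$ & constant & $O(n\cdot\log|a\cdot b|)$ & same [Thm~\ref{thm:ratio}]\\
\hline
Mean value, $\epsilon$-approximate & constant & $O(n\cdot\log(n/\epsilon))$ &
$O(n\cdot(\log\log n+\log(1/\epsilon)))$ [Thm~\ref{thm:approx}]\\
\hline
Initial credit, all values & constant & $O(n\cdot\log n)$ & same [Thm~\ref{thm:credit_tw}]\\
\hline
Initial credit, decision & any & $O(n\cdot m)$ & same [Thm~\ref{thm:decision}]\\
\hline
Initial credit, all values & any & $O(n^2\cdot m)$ & same [Thm~\ref{thm:credit}]\\
\hline
\end{tabular}
\medskip
\caption{Bounds for graphs with $n$ nodes and $m$ edges. The space is $O(n)$ in every row.}
\label{tab:results}
\end{table}

\head{Previous results and our contributions.}
We recall how these bounds were obtained, and then describe what changes.

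\smallskip\noindent{\em Previous results.}
For the initial credit, the algorithm of~\cite{CIP15} grows the set of nodes that need no credit.
It repeatedly detects a cycle that loses no energy, locates a node of extreme energy on it, and
rewires the graph around that node.
On a tree-decomposition, this calls for path summaries that record extreme prefixes, and for two
mutually recursive procedures, because repairing the summaries after one rewiring can expose
further cycles.
For the mean value, \cite{CIP15} approximates the weight of a lightest simple cycle by a
decomposition argument, shifts the weights if there are negative cycles, and bounds the error
caused by the shift.

On general graphs, Brim and Chaloupka~\cite{BC10} compute initial credits in the opposite
direction, in $O(n\cdot(m+n\cdot\log n))$ time. They shrink a set of candidates for the nodes that
need no credit. This takes up to $n$ rounds, each of which recomputes all distances to the set.
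Forster, Skarlatos and de~Vos~\cite{FSV23} improve on this bound for dense graphs with small weights.
For the ratio problem on constant treewidth, Bringmann, Hansen and Krinninger~\cite{BHK17} obtain
the incomparable bound $O(n\cdot\log^3 n)$ by parametric search.

\smallskip\noindent{\em Our contributions.}
We prove all bounds of Table~\ref{tab:results} without using any lemma of~\cite{CIP15}.
We also recover two refinements from that paper: logarithmic space for the ratio problem, and an
output-sensitive bound for the initial credit on general graphs.

\head{Technical contributions.}
The simplification has two sources.
\begin{enumerate}
\item \emph{Mean-payoff and ratio values.}
As in~\cite{CIP15}, one pass over a balanced tree-decomposition yields the weight $c$ of a cycle of
polynomial length. We compare $c$ directly with the minimum mean $\mu^*$, and find that
$c=\ell\cdot\mu^*$ with $1\le\ell\le n^{O(1)}$ (Lemma~\ref{lem:estimate}).
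This gives both the sign test and the starting interval of a binary search.
It replaces the decomposition argument, the shift, and its error analysis.

\item \emph{Minimum initial credit.}
We start from the shrinking candidate set of~\cite{BC10}; Lemma~\ref{lem:sound} is their invariant,
phrased in terms of paths.
The new step is to test the candidates in \emph{depth-first order}, so that each deletion forces
at most one candidate to be tested again (Lemma~\ref{lem:dfs}).
Every test is a plain distance query. Thus cycle detection, extreme-energy nodes, extended summaries
and recursive repairs all disappear, and the correctness of the search does not involve the
tree-decomposition.
\end{enumerate}
The remaining ingredients are standard, and we prove them for completeness.
They are distance tables on bags~\cite{CZ00,Hagerup00,CGIP15}, the reduction of ratios to
negative cycles~\cite{Lawler76}, and the search for a rational number~\cite{Papadimitriou79,KM03}.

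\section{Definitions}\label{sec:definitions}

\noindent{\bf Weighted graphs and paths.}
A graph $G=(V,E,\wt)$ is directed, and has $n$ nodes, $m$ edges and integer weights $\wt$.
Paths may repeat nodes. A finite path $P$ has $|P|$ edges, of total weight $\wt(P)$.
Its \emph{interior} consists of all positions but the first and the last.
A \emph{cycle} is a path with at least one edge that ends where it starts.
A path or cycle is \emph{simple} if it repeats no node, apart from the two ends of a cycle.
The edges of any cycle, counted with multiplicity, split into simple cycles.

\head{Tree decompositions.}
A \emph{tree-decomposition} of $G$ is a rooted tree whose vertices, the \emph{bags}, carry subsets
of $V$, subject to two conditions: the bags containing any given node form a nonempty subtree, and
the two ends of any edge share a bag.
The \emph{treewidth} is the least $t$ for which bags of size at most $t+1$ suffice.
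Constant treewidth is inherited by subgraphs and implies $m=O(n)$.
We call a tree-decomposition \emph{balanced} if it is binary, its height is $O(\log n)$, and its
bags have size $O(1)$.

\begin{theorem}[\cite{BH98,EJT10}]\label{thm:decomposition}
Given a graph of constant treewidth, a balanced tree-decomposition with $O(n)$ bags can be computed
in $O(n)$ time and space. A balanced tree-decomposition can also be computed in deterministic
logarithmic space.
\end{theorem}

We use the cost model of~\cite{CIP15}: an arithmetic operation takes unit time, and an integer
occupies one word of space. Logarithms inside $O(\cdot)$ are taken to be at least $1$.
In the problems below, every node of the input has an outgoing edge.

\head{The minimum ratio and mean cycle problems.}
Let $\wt'$ be a second weight function, with positive integer values.
The \emph{ratio value} $\nu^*(u)$ is the minimum of $\wt(C)/\wt'(C)$ over the simple cycles $C$
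reachable from $u$. The \emph{mean value} $\mu^*(u)$ is the case $\wt'\equiv1$.
We write $\nu^*$ and $\mu^*$ for the minima over all simple cycles of the graph.
An \emph{$\epsilon$-approximation} of $x$, for $0<\epsilon<1$, is a number within
$\epsilon\cdot|x|$ of $x$.

\head{The minimum initial credit problem.}
Put $\cost=-\wt$. A finite or infinite path is \emph{affordable} with credit $r\ge0$ if each of its
finite prefixes has cost at most $r$.
The \emph{minimum initial credit} $\En(u)$ is the least $r\geq 0$ with which some infinite path from
$u$ is affordable, or $\infty$ if there is no such $r$.
The value problem asks for $\En(u)$ for all $u$. The decision problem asks whether $\En(u)\le r$,
for given $u$ and $r$.

\section{Local Distances and Cycles}\label{sec:tables}

This section describes the only computation that we perform on tree-decompositions.
Fix a balanced tree-decomposition of $G$, of height $h$ and with bags of size at most $k$,
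where $k\ge2$. Let
\[
L=\max(n,k^{h+1})=n^{O(1)}.
\]
We allow edges of weight $\infty$, and regard them as absent.

\head{Tables.}
Assign each edge to the highest bag that contains both its ends.
This is the lower of the highest bags of its two ends, so the assignment takes linear time.
Let $G_B$ consist of the edges assigned to the bag $B$ or to its descendants.
We define a table $D_B$ for each bag, from the leaves up.
For $u,v\in B$, let $A_B(u,v)$ be the least of the following numbers, or $\infty$ if there are none:
$\wt(u,v)$, if $(u,v)$ is an edge assigned to $B$; and $D_{B'}(u,v)$, for each child $B'$ that
contains $u$ and $v$. Then set
\[
D_B(u,v)=\min\Big\{\sum_{i=1}^{j}A_B(v_{i-1},v_i)\;:\;
1\le j\le k,\ \ v_0,\dots,v_j\in B,\ \ v_0=u,\ \ v_j=v\Big\}.
\]
A table is obtained from those of the children in constant time.
Hence, with $O(n)$ bags, all tables take $O(n)$ time and space.
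Changing the weight of an edge affects only its bag and the ancestors of that bag, so the tables
can be updated in $O(\log n)$ time.

\begin{lemma}\label{lem:tables}
Let $B$ be a bag and $u,v\in B$.
\begin{enumerate}
\item If $D_B(u,v)$ is finite, it is the weight of a path from $u$ to $v$ with at least $1$ and at
most $L$ edges.
\item If $P$ is a simple path or simple cycle from $u$ to $v$ in $G_B$ with $|P|\ge1$,
then $D_B(u,v)\le\wt(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item holds because each of the $h+1$ levels concatenates at most $k$ paths.

For the second, we use induction from the leaves. Cut $P$ at its nodes in $B$.
The pieces start at distinct nodes of $B$, so there are at most $k$ of them.
It suffices to show that $A_B(x,y)\le\wt(Q)$ for each piece $Q$ from $x$ to $y$.
This is clear if $Q$ is an edge assigned to $B$. Otherwise, all edges of $Q$ are assigned strictly
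below $B$. Two consecutive edges of $Q$ share a node outside $B$, and the bags of that node lie in
the subtree of a single child. So $Q$ lies in $G_{B'}$ for one child $B'$.
The nodes $x$ and $y$ occur both in $B$ and in the subtree of $B'$, hence in $B'$.
By induction, $A_B(x,y)\le D_{B'}(x,y)\le\wt(Q)$.
\end{proof}

\noindent{\bf The smallest diagonal entry.}
Let $c(G)$ be the minimum of $D_B(u,u)$ over all bags $B$ and nodes $u\in B$.
This number determines the minimum mean up to a polynomial factor, whatever its sign.

\begin{lemma}\label{lem:estimate}
If $G$ has a cycle, then $c(G)=\ell\cdot\mu^*$ for some real number $\ell\in[1,L]$.
\end{lemma}
\begin{proof}
Let $C^*$ be a simple cycle of mean $\mu^*$. The bags that meet $C^*$ form a subtree, and if $B$ is
its highest bag, then $C^*$ lies in $G_B$. By Lemma~\ref{lem:tables}, $c(G)\le\wt(C^*)$, and
$c(G)=\wt(C)$ for a cycle $C$ with $|C|\le L$. Since $C$ splits into simple cycles,
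\[
\mu^*\cdot|C|\;\le\;c(G)\;\le\;\mu^*\cdot|C^*|.
\]
Both $|C|$ and $|C^*|$ lie in $[1,L]$, which proves the lemma.
\end{proof}

\section{The Minimum Ratio and Mean Cycle Problems}\label{sec:ratio}

Both problems are solved by searching. To \emph{compare} two numbers is to determine the sign
(negative, zero or positive) of their difference.

\begin{lemma}\label{lem:compare}
If $G$ has a cycle, then $\nu^*$ can be compared with any rational $\nu$ by one computation of the
tables, and thus in $O(n)$ time.
\end{lemma}
\begin{proof}
Write $\nu=p/q$ with $q>0$, and let $G_\nu$ be $G$ with the weights $q\cdot\wt-p\cdot\wt'$.
The weight of a cycle $C$ in $G_\nu$ has the sign of $\wt(C)/\wt'(C)-\nu$.
So the minimum mean of $G_\nu$ has the sign of $\nu^*-\nu$, and by Lemma~\ref{lem:estimate} so does
$c(G_\nu)$.
\end{proof}

\subsection{Exact solution}

We use a form of rational search (cf.~\cite{Papadimitriou79,KM03}) that needs no prior bound on the
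answer.

\begin{lemma}\label{lem:search}
An unknown irreducible fraction $x=a/b$ can be found by $O(\log|a\cdot b|)$ comparisons with
rationals, using $O(1)$ further operations per comparison and $O(1)$ words.
\end{lemma}
\begin{proof}
After comparing $x$ with $0$, we may assume by symmetry that $a,b>0$.
We compute the continued fraction of $x$. Let $x_0=x$, $q_i=\lfloor x_i\rfloor$ and
$x_{i+1}=1/(x_i-q_i)$, stopping when $x_i=q_i$.
Then $x=f_i(x_i)$, where $f_0(y)=y$ and $f_{i+1}(y)=f_i(q_i+1/y)$.
Each $f_i$ is a quotient of two linear functions, stored as four integers, and is strictly monotone
for $y>0$. So we can compare $x_i$ with a positive integer $y$ by comparing $x$ with $f_i(y)$.
Doubling and then bisecting $y$ finds $q_i$, and tells whether $x_i=q_i$, in $O(\log(q_i+2))$
comparisons. The $q_i$ are the quotients in Euclid's algorithm on $(a,b)$.
Thus there are $O(\log b)$ of them, $q_0\le a$, and $q_1q_2\cdots\le b$. Summing gives the bound.
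\end{proof}

\begin{theorem}\label{thm:ratio}
Let $G$ have constant treewidth. Write $\nu^*(u)=a_u/b_u$ in lowest terms, and let
$\lambda=\max_u|a_u\cdot b_u|$. All values $\nu^*(u)$ can be computed
\begin{enumerate}
\item in $O(n\cdot\log\lambda)$ time and $O(n)$ space; and
\item in polynomial time and $O(\log n)$ words of working space.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Process the strongly connected components in reverse topological order, each with its own
tree-decomposition. The nodes of a component $K$ have value $\min(\nu_K,\rho)$, where $\nu_K$ is the
minimum ratio within $K$ and $\rho$ is the least value of a successor component
(an empty minimum is $\infty$).
Deciding whether $\nu_K<\rho$ takes at most one comparison. Only in that case do we compute $\nu_K$
by Lemma~\ref{lem:search}, and then $\nu_K$ is one of the outputs.
So $K$ takes $O(|K|\cdot\log\lambda)$ time, besides a scan of its outgoing edges.

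(2) Compute the tables in post-order, and discard each once its parent has been computed.
This keeps $O(1)$ tables per level. Instead of storing the tree-decomposition, recompute any part of
it on demand by Theorem~\ref{thm:decomposition}. One pass then uses $O(\log n)$ words.
Such a pass also decides whether $u$ reaches a node $v\ne u$: add both nodes to all bags, and test
whether the entry $(u,v)$ at the root is finite.
To output $\nu^*(u)$, apply Lemmas~\ref{lem:compare} and~\ref{lem:search} to the edges reachable from
$u$, running this test whenever an edge is read.
\end{proof}

Taking $\wt'\equiv1$ gives the same bounds for the exact mean values.\footnote{Corollary~2
of~\cite{CIP15} is printed with $\lambda=\max_u|\mu^*(u)|$. It is derived there by this same
substitution, which yields $\lambda$ as defined here. We prove the bound in this form, which is the
one announced in the introduction of~\cite{CIP15}.}

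\subsection{Approximating the minimum mean cycle}

Here Lemma~\ref{lem:estimate} supplies the starting interval as well as the comparisons.

\begin{theorem}\label{thm:approx}
Let $G$ have constant treewidth, and let $0<\epsilon<1$. All values $\mu^*(u)$ can be
$\epsilon$-approximated in $O(n)$ space and $O(n\cdot(\log\log n+\log(1/\epsilon)))$ time,
and in particular in $O(n\cdot\log(n/\epsilon))$ time.
\end{theorem}
\begin{proof}
We first approximate $\mu^*$. Let $c=c(G)$ and $J=\lceil\log_2L\rceil=O(\log n)$.
By Lemma~\ref{lem:estimate}, $\mu^*$ lies between $c/2^J$ and $c$; in particular we are done if $c=0$.
A binary search over the exponent takes $O(\log J)$ comparisons and finds $j$ such that $\mu^*$ lies
between $c/2^{j}$ and $c/2^{j-1}$. This interval has length $|c|/2^j\le|\mu^*|$.
After $\lceil\log_2(1/\epsilon)\rceil$ bisections, any of its points is an $\epsilon$-approximation.

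Do this in every strongly connected component that has a cycle. Then, in reverse topological order,
give each node the least estimate among the components it reaches.
The functions $x\mapsto x\pm\epsilon\cdot|x|$ are increasing, so a minimum of
$\epsilon$-approximations is an $\epsilon$-approximation of the minimum.
\end{proof}

\section{The Minimum Initial Credit Problem}\label{sec:credit}

We maintain a set $S$ of candidates for the nodes with $\En(u)=0$.
A candidate is deleted if every way from it to the next candidate has positive cost.

\head{Sound sets.}
For $S\subseteq V$, an \emph{$S$-path} is a path with at least one edge that ends in $S$ and whose
interior avoids $S$. It may start anywhere, including at its last node.
Let $\delta_S(u)$ be the infimum of the costs of the $S$-paths from $u$, which is $\infty$ if there
are none. We call $S$ \emph{sound} if
\begin{center}
every $S$-path that starts outside $S$, and every cycle that avoids $S$, has positive cost.
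\end{center}
The set $V$ is sound. For a sound set, a finite $\delta_S(u)$ is attained, since cutting a cycle out
of the interior of an $S$-path lowers its cost.

\begin{lemma}\label{lem:sound}
Let $S$ be sound.
\begin{enumerate}
\item If $u\in S$ and $\delta_S(u)>0$, then $S\setminus\{u\}$ is sound.
\item If $\delta_S(v)\le0$ for all $v\in S$, then $\En(u)=\max(0,\delta_S(u))$ for all $u\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S'=S\setminus\{u\}$. Take an $S'$-path that starts outside $S'$, or a cycle from $u$ to $u$
that avoids $S'$, and cut it at its visits to $u$.
Each piece is an $S$-path that starts at $u$ or outside $S$, and so has positive cost.
Up to rotation, the only other cycles that avoid $S'$ are those that avoid $S$.

(2) Every cycle that avoids $S$ costs at least $1$, so an infinite path that stays outside $S$ after
its first node has prefixes of unbounded cost.
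Hence an affordable infinite path from $u$ begins with an $S$-path, and
$\En(u)\ge\max(0,\delta_S(u))$.

Conversely, a suffix of an $S$-path that starts in its interior has positive cost, by soundness.
So an $S$-path of cost $d$ is affordable with credit $\max(0,d)$.
If $\delta_S(u)<\infty$, follow a cheapest $S$-path from $u$, and continue forever along $S$-paths of
cost at most $0$. The resulting path is affordable with credit $\max(0,\delta_S(u))$.
\end{proof}

\subsection{The decision problem for general graphs}

The following test is modeled on Karp's table of paths of each length~\cite{Karp78}.
It is not needed for the constant-treewidth bound. The decision problem is the case $|U|=1$.

\begin{theorem}\label{thm:decision}
Given $U\subseteq V$ and $r\ge0$, one can find a node $u\in U$ with $\En(u)\le r$, or report that
there is none, in $O(n\cdot m)$ time and $O(n)$ space.
\end{theorem}
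\begin{proof}
Call a path \emph{good} if it starts in $U$ and is affordable with credit $r$.
Let $F_i(v)$ be the least cost of a good path to $v$ with exactly $i$ edges.
Then $F_{i+1}(v)$ is $\min_{(x,v)\in E}(F_i(x)+\cost(x,v))$ if this is at most $r$, and $\infty$
otherwise. So within the stated bounds we obtain $F_n$, the first node of a path attaining each
finite $F_n(v)$, and $M=\min_{i<n}F_i$.

Suppose that $F_n(v)$ is finite and at most $M(v)$ for some $v$. The path attaining it contains a
cycle. This cycle costs at most $0$, since otherwise cutting it out would leave a shorter and cheaper
good path to $v$. Repeating the cycle forever gives an infinite good path, and we output its first
node.

Otherwise, the first $n$ edges of any good path can be replaced by fewer edges, so that the path
stays good and its cost drops by at least $1$.
Starting from a good path with $j\cdot n$ edges, at least $j$ replacements occur before fewer than
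$n$ edges remain. So its cost is at least $j+\min_vM(v)$, which exceeds $r$ for large $j$.
Thus there is no infinite good path.
\end{proof}

\subsection{The value problem for general graphs}

By Lemma~\ref{lem:sound}, it is enough to delete candidates with $\delta_S(u)>0$ until there are none.
The difficulty is that one deletion can raise $\delta_S$ at many candidates that were already tested.
We avoid this by postponing the verdict on $u$ until the candidate on which $u$ relies has been
examined.

\head{Algorithm $\Credit$.}
The operation $\Query(u)$ returns $d=\delta_S(u)$ for the current set $S$ and, if $d$ is finite,
the last node $v$ of a cheapest $S$-path from $u$.
Algorithm~\ref{algo:credit} accesses the edges only through this operation.

\begin{algorithm}
\small
\DontPrintSemicolon
\SetKwProg{Proc}{Procedure}{}{}
\caption{$\Credit$}\label{algo:credit}
\KwIn{A weighted graph $G=(V,E,\wt)$}
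\KwOut{$\En(u)$ for every $u\in V$}
\BlankLine
$S\leftarrow V$; all nodes are unvisited\;
\lForEach{$u\in V$ that is still unvisited}{$\Visit(u)$}
\lForEach{$u\in V$}{$(d,v)\leftarrow\Query(u)$; output $\max(0,d)$}
\BlankLine
\Proc{$\Visit(u)$}{
  Mark $u$ as visited\;
  \Repeat{$v\in S$}{
    $(d,v)\leftarrow\Query(u)$\;
    \lIf{$d>0$}{delete $u$ from $S$ and \Return}
    \lIf{$v$ is unvisited}{$\Visit(v)$}
  }
}
\end{algorithm}

\begin{lemma}\label{lem:dfs}
$\Credit$ keeps $S$ sound, makes at most $3n$ queries, and outputs $\En(u)$ for every node $u$.
\end{lemma}
\begin{proof}
The call $\Visit(u)$ is made once for each $u$, and only this call can delete $u$, as its last action.
By Lemma~\ref{lem:sound}(1), $S$ stays sound.
A query returns a node $v\in S$, so the loop is repeated only if the call $\Visit(v)$ made in that
iteration deleted $v$. This happens at most once for each $v$.
Hence the calls make at most $2n$ queries in total, and the output takes $n$ more.

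By Lemma~\ref{lem:sound}(2), it remains to show that $\delta_S(u)\le0$ for each $u$ in the final set $S$.
The last query of $\Visit(u)$ found a path $P$ of cost at most $0$ to a node $v$, and $v$ was in $S$
when the call returned. We claim that $v$ is never deleted.
This is clear if $\Visit(v)$ had already returned. Otherwise $\Visit(v)$ was on the recursion stack
(possibly $v=u$). But when a call returns without deleting its node, its caller leaves the loop and
does the same. So the entire stack unwinds without a deletion, which proves the claim.
Since $S$ only shrinks, $P$ is still an $S$-path at the end.
\end{proof}

\noindent{\bf Queries as distances.}
Let $H$ have a source $s$, a sink $z$, and two nodes $\vin v,\vout v$ for each $v\in V$.
Each edge $(u,v)$ of $G$ gives an edge $(\vout u,\vin v)$ of weight $\cost(u,v)$.
In addition, each $v\in V$ has three \emph{switches}, which are edges of weight $0$ when on and
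$\infty$ when off:
\[
(\vin v,\vout v)\ \text{is on iff } v\notin S;\qquad
(\vin v,z)\ \text{is on iff } v\in S;\qquad
(s,\vout v)\ \text{is on just during }\Query(v).
\]
The paths from $\vout u$ to $z$ in $H$ correspond to the $S$-paths from $u$, with weight equal to cost.
The cycles of $H$ correspond to the cycles that avoid $S$, so they all have positive weight.
Therefore $\Query(u)$ asks for the weight and the last edge $(\vin v,z)$ of a shortest path from $s$
to $z$, and such a path is simple.

\begin{theorem}\label{thm:credit}
Let $Z=\{u\in V:\En(u)=0\}$. All values $\En(u)$ can be computed in $O(n)$ space and $O(n^2\cdot m)$
time, and also in $O(n)$ space and $O((|Z|+1)\cdot n\cdot m)$ time.
\end{theorem}
\begin{proof}
For the first bound, answer each query by the Bellman-Ford algorithm on $H$, reading the edges of $H$
from $G$ and $S$.
For the second, note that the final set $S$ of $\Credit$ equals $Z$, because $\delta_S\le0$ on $S$ and
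$\delta_S>0$ elsewhere. We can instead find $Z$ by $|Z|+1$ applications of Theorem~\ref{thm:decision},
with $r=0$ and $U$ the set of nodes not yet found.
One Bellman-Ford computation towards $z$ then gives all values $\delta_Z(u)$, and hence all $\En(u)$.
\end{proof}

\subsection{The value problem for constant-treewidth graphs}

The algorithm stays the same, and the tables of Section~\ref{sec:tables} answer its queries.

\begin{theorem}\label{thm:credit_tw}
If $G$ has constant treewidth, all values $\En(u)$ can be computed in $O(n\cdot\log n)$ time and
$O(n)$ space.
\end{theorem}
\begin{proof}
Take a balanced tree-decomposition of $G$ with $O(n)$ bags. Replace each node $v$ by $\vin v$ and
$\vout v$, and add $s$ and $z$ to every bag. The result is a balanced tree-decomposition of $H$,
switches included. Maintain its tables, and store with each finite entry the last edge of the path
that it represents; a sum inherits this edge from its last term.

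Since shortest paths in $H$ are simple, Lemma~\ref{lem:tables} shows that the entry $(s,z)$ at the root
is the distance from $s$ to $z$. Together with its last edge, it answers the current query.
A query turns one switch on and off again, and a deletion changes two switches.
By Lemma~\ref{lem:dfs} there are $O(n)$ such changes, and each takes $O(\log n)$ time.
The tables and the recursion stack occupy $O(n)$ space.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BH98}
Bodlaender, H.L., Hagerup, T.: Parallel algorithms with optimal speedup for bounded treewidth.
SIAM J. Comput. 27(6) (1998)

\bibitem{Bouyer08}
Bouyer, P., Fahrenberg, U., Larsen, K.G., Markey, N., Srba, J.: Infinite runs in weighted timed
automata with energy constraints. In: FORMATS. LNCS, Springer (2008)

\bibitem{BC10}
Brim, L., Chaloupka, J.: Using strategy improvement to stay alive. In: GandALF (2010),
arXiv:1006.1405

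\bibitem{BHK17}
Bringmann, K., Hansen, T.D., Krinninger, S.: Improved algorithms for computing the cycle of minimum
cost-to-time ratio in directed graphs. In: ICALP (2017), arXiv:1704.08122

\bibitem{CGIP15}
Chatterjee, K., Goyal, P., Ibsen-Jensen, R., Pavlogiannis, A.: Faster algorithms for algebraic path
properties in recursive state machines with constant treewidth. In: POPL (2015)

\bibitem{CIP15}
Chatterjee, K., Ibsen-Jensen, R., Pavlogiannis, A.: Faster algorithms for quantitative verification in
constant treewidth graphs. In: CAV. LNCS 9206, pp. 140--157 (2015), arXiv:1504.07384

\bibitem{CIP21}
Chatterjee, K., Ibsen-Jensen, R., Pavlogiannis, A.: Faster algorithms for quantitative verification in
bounded treewidth graphs. Formal Methods in System Design 57, 401--428 (2021)

\bibitem{CZ00}
Chaudhuri, S., Zaroliagis, C.D.: Shortest paths in digraphs of small treewidth. Part I: Sequential
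algorithms. Algorithmica 27 (2000)

\bibitem{EJT10}
Elberfeld, M., Jakoby, A., Tantau, T.: Logspace versions of the theorems of Bodlaender and Courcelle.
In: FOCS (2010)

\bibitem{FSV23}
Forster, S., Skarlatos, A., de Vos, T.: Fast algorithms for energy games in special cases (2023),
arXiv:2307.08442

\bibitem{Hagerup00}
Hagerup, T.: Dynamic algorithms for graphs of bounded treewidth. Algorithmica 27 (2000)

\bibitem{Karp78}
Karp, R.M.: A characterization of the minimum cycle mean in a digraph. Discrete Mathematics 23 (1978)

\bibitem{KM03}
Kwek, S., Mehlhorn, K.: Optimal search for rationals. Inf. Process. Lett. 86(1) (2003)

\bibitem{Lawler76}
Lawler, E.: Combinatorial Optimization: Networks and Matroids. Holt, Rinehart and Winston (1976)

\bibitem{Papadimitriou79}
Papadimitriou, C.H.: Efficient search for rationals. Inf. Process. Lett. 8(1) (1979)

\bibitem{Thorup98}
Thorup, M.: All structured programs have small tree width and good register allocation.
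Inf. Comput. 142(2) (1998)

\end{thebibliography}
\end{document}
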